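\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Green}{\mathsf G}
\newcommand{\delbar}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Harmonic forms and deformations of nilmanifolds]{Harmonic forms and small deformations of nilmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rollenske's theorem that the Kuranishi family of a nilmanifold with left-invariant complex structure consists of left-invariant structures. Cartan's formula and an integration by parts show directly that harmonic forms with values in the tangent bundle are left-invariant. No duality theory is needed, and neither is the cohomological hypothesis of the original statement.
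\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kuranishi \cite{Kur62} builds the small deformations of a compact complex manifold out of the harmonic $(0,1)$-forms with values in its tangent bundle. To describe the deformations of a particular manifold, one therefore has to locate these forms.

We do this for a nilmanifold $M=\Gamma\backslash G$, where $G$ is a simply connected nilpotent real Lie group with Lie algebra $\g$ and $\Gamma$ is a cocompact lattice. A left-invariant complex structure $J$ on $G$ turns $M$ into a compact complex manifold $M_J$. Write $H^{p,q}(\g,J)$ for the $\delbar$-cohomology of the left-invariant forms. Extending results on abelian complex structures \cite{MPPS06,CFP06}, Rollenske \cite[Theorem 2.6]{Rol09} proved that small deformations of $J$ remain left-invariant, provided that
\begin{equation}\label{hyp}
H^{1,q}(\g,J)\to H^{1,q}(M_J)\quad\text{is bijective for every } q.\tag{$\ast$}
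\end{equation}

In Section \ref{harmonic} we show that all harmonic forms with values in the tangent bundle are left-invariant. In Section \ref{deformations} we insert them into Kuranishi's recursion. Condition \eqref{hyp} is never used, so we obtain the theorem in the following form.

\begin{maintheo}
Let $M_J$ be a nilmanifold with left-invariant complex structure. Every complex structure in the Kuranishi family of $M_J$ is left-invariant. In particular, every sufficiently small deformation of $M_J$ is biholomorphic to $M_{J'}$ for a left-invariant complex structure $J'$.
\end{maintheo}

The statement without \eqref{hyp} is due to Hasegawa, Sillari and Tomassini \cite{HST26}; our contribution is the proof. Both \cite{Rol09} and \cite{HST26} reach the tangent bundle by way of scalar forms. The first sets up Hodge theory and Serre duality for modules over $(\g,J)$ and compares them with their counterparts on $M_J$. The second contracts with an invariant holomorphic volume form \cite{BDV09}, after proving that invariant forms always compute Dolbeault cohomology. That proof uses a polynomial biholomorphism $(G,J)\cong\C^n$ \cite{HRSTW26}, H\"ormander's estimates, and the cohomology of lattices and of unipotent algebraic groups. Lemma \ref{estimate} and Proposition \ref{invariant} below replace all of these steps. We quote only the Hodge theorem and Kuranishi's theorem, on which the earlier proofs also rest.

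The ingredients are classical. Induction along a central series is the pattern of Nomizu's theorem \cite{Nom54}. The principle that non-zero weights carry no cohomology of a nilpotent Lie algebra goes back to Dixmier \cite{Dix55}; see \cite{OV19} for a version in Lie-algebra Dolbeault cohomology. Rescaling a basis to make a nilpotent map small is familiar from almost flat metrics \cite{Gro78}. The compatibility of the Laplacian with invariant forms appears in \cite{CF01}, and harmonic forms are compared with invariant ones in \cite[Section 3.4]{Rol10}. The recursion argument of Section \ref{deformations} is the one in \cite{MPPS06,Rol09}.

\section{Harmonic forms on nilmanifolds}\label{harmonic}

We first write the Dolbeault complex of the holomorphic tangent bundle $\cT$ of $M_J$ in a left-invariant frame. We then estimate the derivatives of a harmonic form, and use the estimate to show that they vanish.

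\subsection{The Dolbeault complex in an invariant frame}

Let $\g_\C=\g^{1,0}\oplus\g^{0,1}$ be the decomposition into the $\pm i$-eigenspaces of $J$. Both are subalgebras, since $J$ is integrable. We regard elements of $\g_\C$ as left-invariant vector fields on $G$, and hence as vector fields on $M$. They trivialise the tangent bundle, so the space of smooth $\cT$-valued $(0,q)$-forms is
\[
\cA^q=C^\infty(M,F^q),\qquad F^q=\Lambda^q(\g^{0,1})^*\otimes\g^{1,0}.
\]
Put $\cA=\bigoplus_q\cA^q$ and $F=\bigoplus_qF^q$. The left-invariant forms are the constant functions $F\subset\cA$.

For $x\in\g_\C$ let $D_x$ be the derivative of $F$-valued functions along $x$. It commutes with constant endomorphisms of $F$, and $[D_x,D_y]=D_{[x,y]}$.

On a vector field $V$ of type $(1,0)$ the Dolbeault operator is $(\delbar V)(\bar X)=[\bar X,V]^{1,0}$. For $\bar X\in\g^{0,1}$ let $\rho(\bar X)$ be the endomorphism of $\g^{1,0}\cong\g_\C/\g^{0,1}$ induced by $\ad\bar X$; it is nilpotent because $\ad\bar X$ is. For $\alpha\in\cA^q$ and $\bar X_0,\dots,\bar X_q\in\g^{0,1}$, the usual formula for an exterior derivative reads
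\begin{equation}\label{dbar}
\begin{split}
(\delbar\alpha)(\bar X_0,\dots,\bar X_q)
={}&\sum_j(-1)^j\bigl(D_{\bar X_j}+\rho(\bar X_j)\bigr)\,\alpha(\dots,\widehat{\bar X_j},\dots)\\
&+\sum_{j<k}(-1)^{j+k}\alpha([\bar X_j,\bar X_k],\dots,\widehat{\bar X_j},\dots,\widehat{\bar X_k},\dots).
\end{split}
\end{equation}

\subsection{Metrics and the Hodge theorem}

Fix a left-invariant volume form $\vol$. By a \emph{metric} we mean an arbitrary choice of a Hermitian inner product on each vector space $F^q$. Declaring different degrees orthogonal, we get the inner product
\[
(\alpha,\beta)=\int_M\langle\alpha,\beta\rangle\,\vol
\]
on $\cA$, the formal adjoint $\delbar^*$ and the Laplacian $\Delta=\delbar\delbar^*+\delbar^*\delbar$. A left-invariant Hermitian metric on $M_J$ gives a metric in this sense, with the usual $\delbar^*$ and $\Delta$.

The Hodge theorem for elliptic complexes \cite[Chapter IV, \S5]{Wel80} allows arbitrary Hermitian structures on the bundles of the complex. For every metric it gives the following. The space of harmonic forms
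\[
\cH=\ker\Delta=\ker\delbar\cap\ker\delbar^*\subset\cA
\]
is finite-dimensional. If $P$ is the orthogonal projection onto $\cH$, then a $\delbar$-closed form $\alpha$ is cohomologous to $P\alpha$, and it is exact if and only if $P\alpha=0$. There is a Green operator $\Green$, which is zero on $\cH$ and inverse to $\Delta$ on $\cH^\perp\subset\cA$.

\begin{lem}\label{basic}
Let $(x_j)$ be a basis of $\g$. For every metric the following hold.
\begin{enumerate}
\item[(i)] $(D_x\alpha,\beta)=-(\alpha,D_x\beta)$ for all real $x\in\g$ and all $\alpha,\beta\in\cA$.
\item[(ii)] Each of $\delbar$ and $\delbar^*$ has the form $C_0+\sum_jC_jD_{x_j}$ with constants $C_0,C_j\in\End F$.
\item[(iii)] The operators $\delbar$, $\delbar^*$ and $\Green$ preserve $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The divergence of $x$ with respect to $\vol$ is $-\tr\ad x=0$, so (i) is integration by parts. For $\delbar$, (ii) is read off from \eqref{dbar}, and by (i) the adjoint is $C_0^*-\sum_jC_j^*D_{x_j}$. Hence $\delbar$, $\delbar^*$ and $\Delta$ preserve $F$. As $\Delta$ is symmetric, the finite-dimensional space $F$ is spanned by eigenforms of $\Delta$, and these are eigenforms of $\Green$.
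\end{proof}

\subsection{Invariance of harmonic forms}

The freedom to choose the metric gives the following estimate.

\begin{lem}\label{estimate}
For every $z\in\g$ there is a metric whose harmonic forms $\alpha$ all satisfy
\[
|(D_z\alpha,\alpha)|\le\tfrac12\|\alpha\|^2.
\]
\end{lem}

\begin{proof}
Put $\bar Z=z+iJz\in\g^{0,1}$ and let $\iota$ be contraction with $\bar Z$. Take $\bar X_0=\bar Z$ in \eqref{dbar}. The terms with $j\ge1$ add up to $-\delbar\iota\alpha$, so we get Cartan's formula
\[
\iota\delbar+\delbar\iota=D_z+iD_{Jz}+N,
\]
where $N$ is the constant endomorphism given on $F^q$ by
\[
(N\alpha)(\bar X_1,\dots,\bar X_q)=\rho(\bar Z)\,\alpha(\bar X_1,\dots,\bar X_q)-\sum_{k=1}^q\alpha(\bar X_1,\dots,[\bar Z,\bar X_k],\dots,\bar X_q).
\]
On the space of all $q$-linear maps this expression is a sum of $q+1$ commuting nilpotent operators, so $N$ is nilpotent. Rescaling a Jordan basis, we find a basis $(e_l)$ of each $F^q$ such that every $Ne_l$ is $0$ or $\frac12e_{l-1}$. Choose the metric for which these bases are orthonormal. Then $N$ has norm at most $\frac12$.

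If $\alpha$ is harmonic for this metric, then $\delbar\alpha=\delbar^*\alpha=0$, and so
\[
0=(\iota\delbar\alpha+\delbar\iota\alpha,\alpha)=(D_z\alpha,\alpha)+i(D_{Jz}\alpha,\alpha)+(N\alpha,\alpha).
\]
By Lemma \ref{basic}(i) the first term on the right is purely imaginary and the second is real. Taking imaginary parts gives $|(D_z\alpha,\alpha)|\le|(N\alpha,\alpha)|\le\frac12\|\alpha\|^2$.
\end{proof}

\begin{prop}\label{invariant}
For every metric, all harmonic forms are left-invariant.
\end{prop}

\begin{proof}
Let $\g_0=\g$ and $\g_{k+1}=[\g,\g_k]$. We prove by descending induction on $k$ that
\[
D_z\cH=0\quad\text{for all $z\in\g_k$ and all metrics.}
\]
For large $k$ we have $\g_k=0$. The case $k=0$ is the proposition, since $M$ is connected.

Assume the claim for $k+1$ and let $z\in\g_k$. By Lemma \ref{basic}(ii), the commutators of $D_z$ with $\delbar$ and with $\delbar^*$ have the form $\sum_jC_jD_{[z,x_j]}$. They vanish on $\cH$ because $[z,x_j]\in\g_{k+1}$. Thus $D_z$ preserves $\cH$, and by Lemma \ref{basic}(i) it preserves $\cH^\perp$ as well. Hence $D_z$ commutes with the harmonic projection of every metric.

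Suppose that $D_z\cH\ne0$ for some metric. As a non-zero skew-Hermitian endomorphism of a finite-dimensional space, $D_z|_{\cH}$ has an eigenvalue $i\lambda$ with $\lambda\in\R\setminus\{0\}$. After replacing $z$ by $z/\lambda$, we have a harmonic form $\alpha\neq0$ with $D_z\alpha=i\alpha$.

Now pass to the metric that Lemma \ref{estimate} provides for $z$. Let $P'$ be its harmonic projection and put $\beta=P'\alpha$. The form $\alpha$ is closed and not exact, so $\beta\ne0$. Moreover $D_z\beta=P'D_z\alpha=i\beta$. In the new metric we therefore have
\[
\|\beta\|^2=|(D_z\beta,\beta)|\le\tfrac12\|\beta\|^2,
\]
a contradiction.
\end{proof}

\begin{rem}
The ideals $\g_k$ need not be $J$-invariant, which is what obstructs a proof by holomorphic fibrations along the central series. Here it does not matter where $Jz$ lies, because its contribution disappears on taking imaginary parts.
\end{rem}

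The same argument reproves \cite[Theorem 1.1]{HST26}, and so shows that \eqref{hyp} always holds. This is not needed in Section \ref{deformations}.

\begin{cor}
The map $H^{p,q}(\g,J)\to H^{p,q}(M_J)$ is bijective for all $p$ and $q$.
\end{cor}

\begin{proof}
The Dolbeault operator of $\Lambda^p\cT^*$ is given by \eqref{dbar}, with $\g^{1,0}$ replaced by $\Lambda^p(\g^{1,0})^*$ and $\rho$ by the induced action. Each $\rho(\bar X)$ is still nilpotent, and we have used nothing else about $\rho$. So harmonic forms are invariant, which gives surjectivity. An invariant form $\alpha$ that is exact on $M_J$ equals $\delbar(\delbar^*\Green\alpha)$, and $\delbar^*\Green\alpha$ is invariant by Lemma \ref{basic}(iii). This gives injectivity.
\end{proof}

\section{Small deformations}\label{deformations}

We recall Kuranishi's construction and then check that on a nilmanifold it stays within the left-invariant forms.

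\subsection{The Kuranishi family}

On any complex manifold, the bracket of two $(0,1)$-forms with values in the tangent bundle is given in holomorphic coordinates $w_j$ by
\[
\Bigl[\sum_jd\bar w_j\otimes V_j,\ \sum_kd\bar w_k\otimes W_k\Bigr]=\sum_{j,k}d\bar w_j\wedge d\bar w_k\otimes[V_j,W_k].
\]
It does not depend on the coordinates, so it commutes with pull-back by local biholomorphisms.

\begin{theo}[Kuranishi \cite{Kur62}; see also {\cite[Chapter 4]{MK71}} and \cite{Cat88}]\label{kuranishi}
Let $X$ be a compact complex manifold with a Hermitian metric, and let $\eta_1,\dots,\eta_m$ be a basis of the harmonic $(0,1)$-forms with values in its tangent bundle. For $t\in\C^m$ put
\begin{equation}\label{recursion}
\phi_1(t)=\sum_jt_j\eta_j,\qquad
\phi_r(t)=\frac12\sum_{s=1}^{r-1}\delbar^*\Green[\phi_s(t),\phi_{r-s}(t)]\quad(r\ge2).
\end{equation}
For $t$ in a small ball around $0$, the series $\phi(t)=\sum_r\phi_r(t)$ converges uniformly to a smooth form. The equation $P[\phi(t),\phi(t)]=0$ defines a complex subspace $B$ of this ball. For $t\in B$ the bundle $(\mathrm{id}-\phi(t))T^{0,1}X$ is the $(0,1)$-bundle of a complex structure. These structures form a deformation of $X$ over $B$, the Kuranishi family, and every deformation of $X$ is, near its base point, a pull-back of this family.
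\end{theo}

Up to isomorphism, the germ of the Kuranishi family does not depend on the Hermitian metric. On a nilmanifold we form it, as in \cite{Rol09}, with any left-invariant one.

\subsection{Deformations of left-invariant structures}

\begin{theo}\label{main}
Let $M_J$ be a nilmanifold with left-invariant complex structure. Every complex structure in the Kuranishi family of $M_J$ is left-invariant. In particular, every sufficiently small deformation of $M_J$ is biholomorphic to $M_{J'}$ for a left-invariant complex structure $J'$.
\end{theo}

\begin{proof}
By Proposition \ref{invariant} we have $\phi_1(t)\in F^1$. Left translations are biholomorphisms of $(G,J)$, so $[F^1,F^1]\subset F^2$. By Lemma \ref{basic}(iii) we have $\delbar^*\Green F^2\subset F^1$. Induction in \eqref{recursion} now gives $\phi_r(t)\in F^1$ for all $r$, and hence $\phi(t)\in F^1$ for all $t$ in the ball. The complex structure over $t\in B$ is therefore the left-invariant one with $(0,1)$-space $(\mathrm{id}-\phi(t))\g^{0,1}\subset\g_\C$. The second assertion follows from the last clause of Theorem \ref{kuranishi}.
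\end{proof}

Since $\phi$ takes values in $F^1$ on the whole ball, this description applies to the family over $B$ also when $B$ is not reduced. For applications of the theorem to Teichm\"uller and moduli spaces of nilmanifolds, see \cite{Weh26}.

\end{document}
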